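# Simultaneous Pavings: Local Obstructions and Weaver's Problem for Characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The solution of the Kadison–Singer problem paves one operator at a time. We ask what prevents a single partition of $n$ characters from paving all positive Laurent operators at once. We show that, once $(\log n)^C$ parts are allowed, every obstruction is local. A random part has small norm for every such operator whose principal submatrices of polylogarithmic size have small norm. We also determine, up to constant factors, the $\Lambda(2)$ and $\Lambda(p)$ constants of a random part of an arbitrary set of characters, in terms of its small subsets and, for $p>2$, one global term. For polynomially many parts we obtain an $L_p$ form of Weaver's partition theorem that contains Bourgain's $\Lambda(p)$ theorem.

The proof orders small blocks of a Fourier series greedily, so that they behave like martingale differences. A Poisson sampling argument shows that the greedy process uses almost all of the series.

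## 1. Introduction

Marcus, Spielman and Srivastava [MSS] answered the 1959 question of Kadison and Singer [KS] by proving a conjecture of Weaver in the following form.

**Theorem 1.1** ([MSS]). *Let $x_1,\dots,x_n$ be vectors in a Hilbert space with $\|x_i\|\le1$ and $\|\sum a_ix_i\|\le K\|a\|_2$ for all $a$. For every $r$, the indices can be partitioned into $r$ sets, on each of which $K$ may be replaced by $K/\sqrt r+1$.*

Bourgain and Tzafriri [BT] studied the problem in harmonic analysis. Let $G$ be a compact abelian group with Haar probability measure, and let $S$ be a finite set of characters. For a weight $\varphi\ge0$ and for $p\geq2$, put
$$N_\varphi(S)=\sup_f\frac{\int\varphi|f|^2}{\|f\|_2^2},\qquad K_p(S)=\sup_f\frac{\|f\|_p}{\|f\|_2},\qquad \Lambda(S)=\sup_f\frac{\|f\|_2}{\|f\|_1},$$
where $f\neq0$ ranges over the span of $S$. All three are zero for the empty set.

The first quantity is the norm of a principal submatrix of the Laurent operator with symbol $\varphi$. If $0\le\varphi\le1$, Theorem 1.1 gives $r$ parts with $N_\varphi\le(r^{-1/2}+\|\varphi\|_1^{1/2})^2$. This partition depends on $\varphi$.

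The other two quantities are Rudin's $\Lambda(p)$ and $\Lambda(2)$ constants [Ru], and they involve infinitely many weights. For $p>2$, $K_p^2$ is the supremum of $N_\varphi$ over the positive unit ball of $L_{p/(p-2)}$. Bounding $\Lambda$ amounts to keeping $N_\varphi$ away from $1$ for the indicators of all small sets.

**Question 1.2.** *What prevents one partition of a set of characters from serving all weights at once?*

Small configurations can prevent it. Let $\Gamma$ be the Walsh functions of degree $d$ in a large number of variables, and let $n=|\Gamma|$. Bonami's inequality [Bon] gives $K_p(\Gamma)\le(p-1)^{d/2}$. By a theorem of Erdős [Er], there is a $c_d>0$ such that every partition into at most $n^{c_d}$ parts has a part whose span contains a product $(x_1+y_1)\cdots(x_d+y_d)$ in $2d$ distinct variables. That part has $K_p\ge2^{d(1/2-1/p)}$ and $\Lambda\ge2^{d/2}$. So the literal analogue of Theorem 1.1 fails in $L_p$ for $p>2$.

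Our main theorem says that there are no obstructions of any other kind. For a set function $\mathcal Q$, write
$$\mathcal Q^{(L)}(E)=\max\{\mathcal Q(S):S\subseteq E,\ |S|\le L\}.$$

**Theorem 1.3.** *For $2<p<\infty$ and $0<\varepsilon<1$ there is a $C$ with the following property. Let $\Gamma$ be a set of at most $n$ characters of a compact abelian group, where $n\ge C$. Form $E$ by keeping each element independently with probability $\theta\le(\log n)^{-C}$. Put $L=(\log n)^C$ and $L'=(\log n)^{C\log\log n}$. With probability at least $1-n^{-10}$,*

*(a) $N_\varphi(E)\le C\,N^{(L)}_\varphi(E)^{1-\varepsilon}+1/\log n$ for every measurable $\varphi:G\to[0,1]$;*

*(b) $\Lambda(E)\le C\,\Lambda^{(L')}(E)$;*

*(c) $K_p(E)\le C\big(\sqrt\theta\,K_p(\Gamma)+K_p^{(L)}(E)\big)$.*

The proof is completed in Section 5. The weight in (a) may be chosen after $E$ has been seen.

Parts (b) and (c) can be reversed. The local terms are trivially lower bounds. By duality there is an $h$ of norm one in $L_{p'}$ with $\sum_\Gamma|\hat h|^2=K_p(\Gamma)^2$, and so $\mathbb E\,K_p(E)^2\ge\theta K_p(\Gamma)^2$. Hence, for $1/n\le\theta\le(\log n)^{-C}$,
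$$\mathbb E\,K_p(E)^2\asymp\theta K_p(\Gamma)^2+\mathbb E\,K_p^{(L)}(E)^2 .$$

Earlier selection theorems give bounds that do not see the local structure.

* Bourgain [B1] showed that $K_p(E)$ is bounded when $\theta=n^{2/p-1}$. He also treated the squares [B2], and Demeter, Jung and Ryou [DJR] treated curved manifolds.
* Talagrand [T1] proved boundedness when $\theta\le n^{-\varepsilon}K_p(\Gamma)^{-2}$, as a case of a theorem on smooth Banach spaces.
* For dense subsets, the bounds on $\Lambda$ of Talagrand [T2] and of Guédon, Mendelson, Pajor and Tomczak-Jaegermann [GMPT] contain a factor $\sqrt{\log n}$.
* Bourgain and Tzafriri [BT] and Tropp [Tr] showed that a random partition paves one fixed matrix with small entries.

The recent algorithmic and higher-rank versions of Theorem 1.1 [EJ, Ka] also concern a fixed sum of matrices.

Theorem 1.3 reduces the search for a good partition to a problem about small sets.

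**Corollary 1.4.** *Let $\Gamma$, $n$, $C$, $L$ and $L'$ be as in Theorem 1.3, and let $r\ge(\log n)^C$ be an integer. If $\Gamma$ has a partition into $r_0$ sets with $K_p^{(L)}\le K$, then it has a partition into $r_0r$ sets with*
$$K_p\le C\big(K_p(\Gamma)/\sqrt r+K\big).$$
*If it has a partition into $r_0$ sets with $\Lambda^{(L')}\le K$, then it has a partition into $r_0r$ sets with $\Lambda\le CK$.*

*Proof.* If $r_0r\ge n$, use singletons. Otherwise color the elements independently and uniformly with $r$ colors. Each color class inside a given part is a random subset of density $1/r$. Apply Theorem 1.3 to each of these fewer than $n$ sets. ∎

With polynomially many parts the local term is bounded. This case is easier and does not need the group structure. For a general system of functions, $K_p$ denotes the best constant in $\|\sum a_i\psi_i\|_p\le K_p\|a\|_2$.

**Theorem 1.5.** *Let $\psi_1,\dots,\psi_n$ be orthogonal functions on a probability space with $|\psi_i|\le1$. Let $2<p<\infty$ and $\varepsilon>0$. For every integer $r\ge n^\varepsilon$, the system can be partitioned into $r$ sets $S_j$ with*
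$$K_p(S_j)\le C(p,\varepsilon)\big(K_p/\sqrt r+1\big).$$

Since $K_p\le n^{1/2-1/p}$, the choice $r=\lceil n^{1-2/p}\rceil$ recovers Bourgain's theorem. The proof is in Section 6.

These results fall short of a full analogue of Theorem 1.1, and they do not imply it. They need a growing number of parts, and we leave the case of a bounded number open.

## 2. Overview

We prove Theorem 1.3 by comparing each $f$ in the span of $E$ with a square function. After a polylogarithmic number of terms are set aside, the spectrum of $f$ splits into clusters $c$ of fewer than $\log n$ elements. We show that $\sum f_c$ obeys weighted moment inequalities of the kind that would hold if the pieces $f_c$ had independent random signs. The square function $(\sum|f_c|^2)^{1/2}$ is controlled by local quantities.

To prove these inequalities we add clusters one at a time, as in McLeish's proof [Mc] of the martingale central limit theorem. A cluster may be added if it is nearly orthogonal to an exponential of the current sum. When the process stalls, every waiting cluster of the current size correlates with one of a bounded number of functions.

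The main step is to show that this can happen for only a few characters. If the current sum has $k$ terms, a Poisson sample of far fewer than $k/\log n$ of them predicts the relevant Fourier coefficients of its exponential. The correlated characters therefore lie mostly in a set with a short description, and a sparse random set meets every such set in few points. The clusters are defined so that the variance of this prediction is small.

Section 4 collects the properties of $E$ that we need, and Section 5 runs the process. Describing a function by a random sample goes back to Maurey, and it was used for random Fourier matrices by Rudelson and Vershynin [RV].

## 3. Preliminaries

We write the dual group additively and denote the character $\gamma$ by $e_\gamma$. We put $S^\pm=S\cup(-S)$ and $f_S=\sum_{\gamma\in S}\hat f(\gamma)e_\gamma$. The *mass* of $S$ is $\|f_S\|_2^2$. Constants implied by $\lesssim$ and $O(\cdot)$ depend only on $p$ and $\varepsilon$, and $n$ is large in terms of them. An event is *likely* if its probability is $1-O(n^{-11})$.

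Fix an integer $m\ge\max(2,p/2,1/\varepsilon)$. Set
$$\ell=\log n,\quad\delta=\ell^{-3},\quad\beta=\ell^{-4m},\quad T=\beta^{-4},\quad\tau=T^{-3m},\quad\rho=\tau^4,\quad s=\lceil\rho^{-4}\rceil .$$
Except in Lemmas 3.1 and 4.1 and in Section 6, we assume that $\theta\le s^{-2}$.

A *grid polynomial* has spectrum in $\Gamma$, has $L_2$ norm at most $1$, and has coefficients in $n^{-2}(\mathbb Z+i\mathbb Z)$. Rounding toward zero turns any $f$ of norm one into a grid polynomial, with uniform error at most $2/n$ and without enlarging the spectrum.

### 3.1 Small families of sets

**Lemma 3.1.** *Let $\mathcal F$ be a family of subsets of $\Gamma$ that does not depend on $E$. With probability at least $1-n^{-12}$, every $D\in\mathcal F$ satisfies*
$$|E\cap D|\le2\theta|D|+\log|\mathcal F|+12\ell .$$

*Proof.* We have $\mathbb E\,e^{|E\cap D|}\le e^{2\theta|D|}$. Apply Markov's inequality and a union bound. ∎

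We will use this lemma for $O(n)$ families in all.

### 3.2 Smoothness

For $w\ge2$, let $\Phi(F)=\frac12\|F\|_w^2$. Its gradient is $\Phi'(F)=\|F\|_w^{2-w}|F|^{w-2}F$, with $\Phi'(0)=0$. Differentiating twice and applying Hölder's inequality gives the standard estimate
$$\Phi(F+u)\le\Phi(F)+\operatorname{Re}\int\Phi'(F)\bar u+\frac w2\|u\|_w^2. \tag{1}$$

### 3.3 Poisson products

Poisson products are well-known unbiased estimators of exponentials. For characters, their variance can be computed one frequency at a time.

**Lemma 3.2.** *Let $D$ be a finite set of characters, let $z_\gamma\ne0$ for $\gamma\in D$, let $k>0$, and let $W$ be a bounded function. Let $\xi_\gamma$ be independent Poisson variables with means $k|z_\gamma|^2$. Put*
$$U=W\exp\Big(\sum_{\gamma\in D}z_\gamma e_\gamma\Big),\qquad V=W\prod_{\gamma\in D}\Big(1+\frac{e_\gamma}{k\bar z_\gamma}\Big)^{\xi_\gamma},\qquad\omega=\frac{\mathbf 1_D}k .$$
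*Then $\mathbb E\|V\|_2^2=e^{|D|/k}\|U\|_2^2$, and for every character $\gamma$,*
$$\mathbb E\,|\hat V(\gamma)-\hat U(\gamma)|^2=\sum_{j\ge1}\frac1{j!}\sum_h|\hat U(h)|^2\,\omega^{*j}(\gamma-h). \tag{2}$$

*Proof.* A Poisson variable of mean $\lambda$ satisfies $\mathbb E\,a^\xi=e^{\lambda(a-1)}$. Hence $\mathbb EV=U$ and
$$\mathbb E\,V(x)\overline{V(y)}=U(x)\overline{U(y)}\exp\Big(\sum_\gamma\omega(\gamma)e_\gamma(x-y)\Big).$$
Taking $x=y$ gives the first claim. For the second, subtract $U(x)\overline{U(y)}$, expand the exponential, and integrate against $e_\gamma(y-x)$. ∎

## 4. The Random Set

Our first lemma controls large values. It holds for every $\theta$ and for every system of at most $n$ functions with $|\psi_i|\le1$. In that generality we write $\hat h(i)=\int h\bar\psi_i$. Inequality (3) below is close to the estimates of [GMPT] and [RV]. We give a short greedy proof. Burstein, Iosevich and Krause [BIK] recently gave a greedy proof of Bourgain's theorem.

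**Lemma 4.1.** *Let $q\in\{2,p\}$, and let $K_q$ be the constant of the whole system. It is likely that, for every $f=\sum_{i\in E}a_i\psi_i$ and every measurable set $A$,*
$$\|f\mathbf 1_A\|_q\lesssim\big(\sqrt\theta\,K_q+\ell\,|A|^{1/(2q)}\big)\|a\|_2 .$$

*Proof.* Put $w=2q$. We show that it is likely that every $h\in L_{w'}$ satisfies
$$\sum_{i\in E}|\hat h(i)|^2\lesssim\theta\sum_i|\hat h(i)|^2+\ell^2\|h\|_{w'}^2. \tag{3}$$
This suffices by duality. Indeed, if $h$ is supported on $A$ and $\|h\|_{q'}=1$, then $\sum_i|\hat h(i)|^2\le K_q^2$ and $\|h\|_{w'}\le|A|^{1/(2q)}$.

Normalize $\|h\|_{w'}=1$, and let $\lambda\in[1/(2n),1]$ be a power of two. The function $\Phi(F)-\operatorname{Re}\int h\bar F$ vanishes at $F=0$ and is never below $-1/2$.

Start at $F=0$. Suppose that some coefficient $i$ of $h-\Phi'(F)$ exceeds $\lambda/4$ in modulus. Add $\zeta\lambda\psi_i/(8w)$ to $F$, where $\zeta$ is a suitable fourth root of unity. By (1), this lowers the function by at least $\lambda^2/(128w)$. The process therefore stops after $O(\lambda^{-2})$ steps.

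At that point the set $D=\{i:|\widehat{\Phi'(F)}(i)|\ge3\lambda/4\}$ satisfies
$$\{|\hat h|\ge\lambda\}\subseteq D\subseteq\{|\hat h|\ge\lambda/2\}.$$
It is determined by the list of steps, so it belongs to a fixed family of size $\exp(O(\ell\lambda^{-2}))$. Lemma 3.1 gives
$$|E\cap\{|\hat h|\ge\lambda\}|\le2\theta\,|\{|\hat h|\ge\lambda/2\}|+O(\ell\lambda^{-2}).$$
Multiply by $\lambda^2$ and sum over the $O(\ell)$ values of $\lambda$. Coefficients smaller than $1/n$ contribute at most $1$, and (3) follows. ∎

The next two lemmas limit the additive structure of $E$. The subsampling in the first is a device from the study of random Cayley graphs [Al].

**Lemma 4.2.** *It is likely that all finite sets of characters $X,Y$ with $|X|,|Y|\ge s$ satisfy*
$$|\{(x,y)\in X\times Y:x+y\in E^\pm\}|\le2\rho|X||Y| .$$

*Proof.* Suppose not. After changing signs if necessary, more than a $\rho$ fraction of the sums lie in $E$. Put $u=\lceil\ell^2/\rho\rceil$, and choose $x_1,\dots,x_u\in X$ and $y_1,\dots,y_u\in Y$ independently and uniformly.

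The expected number of pairs $(i,j)$ with $x_i+y_j\in E$ exceeds $\rho u^2$. Two different pairs have the same sum with probability at most $1/s$. So the expected number of coincidences is at most $u^4/s\le\rho u^2/2$. Hence there is a bipartite graph on $u+u$ vertices, with $v=\lceil\rho u^2/2\rceil$ edges, whose edge sums are distinct elements of $E$.

The alternating sum of the edge sums around a cycle is zero. The edge sums are thus determined by the graph and by their values on a spanning forest. The probability that $E$ contains such a configuration is at most
$$\binom{u^2}{v}n^{2u}\theta^v\le(2e\theta/\rho)^ve^{2u\ell}\le e^{-v+2u\ell}.$$
Since $v\ge u\ell^2/2$, this is less than $n^{-11}$. ∎

For a symmetric set $H$ of characters, the *$H$-graph* joins distinct $\gamma,\gamma'$ when $\gamma+\gamma'\in H$ or $\gamma-\gamma'\in H$.

**Lemma 4.3.** *It is likely that, for every symmetric $H\subseteq\Gamma^\pm+\Gamma^\pm$ with $|H|\le s\ell^2$, fewer than $s^2$ elements of $E$ lie in components of size at least $\ell$ of the $H$-graph on $E$.*

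*Proof.* There are $\exp(O(s\ell^3))$ choices of $H$. Fix one. The $H$-graph on $\Gamma$ has degree at most $\Delta=2s\ell^2$.

We count the sets of $v$ vertices whose components all have size at least $\ell$. There are at most $(n+1)^{v/\ell}\le e^{2v}$ choices for a set of roots. A breadth-first search from the roots examines at most $v\Delta$ edges and accepts at most $v$ of them, which leaves at most $(e\Delta)^v$ possibilities.

So $E$ contains such a set with probability at most $(e^3\Delta\theta)^v\le e^{-v}$. Sum over $v\ge s^2$ and over $H$. ∎

The last lemma is needed only for part (b). It says that a short polynomial cannot be cancelled by one with much smaller coefficients.

**Lemma 4.4.** *The following is likely. Let $g$ be a grid polynomial with at most $k$ terms, where $k\ge1$. Let $F$ have spectrum in $E$, with $\|F\|_2\le1$ and $\|\hat F\|_\infty\le\alpha$. Then*
$$\|g\|_1\le\|g+F\|_1+O(\delta+\ell^{3/2}\alpha\sqrt k).$$

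*Proof.* We may take $k$ to be an integer no larger than $n$. Put $h=\operatorname{sgn}g$. It suffices to bound $\sum_\gamma|\hat h(\gamma)\hat F(\gamma)|$. Terms with $|\hat h|\le1/n$ contribute at most $n^{-1/2}$.

Split the remaining terms into $O(\ell)$ dyadic sets $D=\{\gamma\in\Gamma:\lambda<|\hat h(\gamma)|\le2\lambda\}$. Each has size at most $\lambda^{-2}$ and belongs to a fixed family of size $\exp(O(k\ell))$. By Lemma 3.1, either $|E\cap D|\le4\theta\lambda^{-2}$ or $|E\cap D|\lesssim k\ell$. By Cauchy–Schwarz, $D$ contributes at most $4\sqrt\theta$ in the first case and $O(\alpha\sqrt{k\ell})$ in the second. ∎

## 5. The Greedy Martingale Argument

This section proves the comparison with a square function, and then deduces Theorem 1.3.

**Theorem 5.1.** *It is likely that the spectrum of every grid polynomial $f$ in the span of $E$ can be partitioned into a set $S_0$ of size at most $2s^2$ and clusters of size less than $\ell$, with the following property. Let $\mathcal A$ be any collection of clusters, and let $\zeta\in\{1,-i\}$. Put*
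$$X_c=\operatorname{Re}(\zeta f_c),\qquad\sigma=\Big(\delta^2+\sum_{c\in\mathcal A}X_c^2\Big)^{1/2}.$$
*Then $\sum_{c\in\mathcal A}X_c=Y+Z$, where $Y$ and $Z$ are real and*
$$\int Y^{2m}\sigma^{q-2m}\lesssim\int\sigma^q\qquad\text{for }q\in\{1,2,p\}, \tag{4}$$
$$\int\sigma\lesssim\int\frac{Y^2}\sigma+\delta, \tag{5}$$
$$\|Z\|_2\lesssim\delta,\qquad\|Z\|_p\lesssim\sqrt\theta K_p(\Gamma)+\delta K_p(E)+\delta. \tag{6}$$

We assume the conclusions of Section 4 from now on.

We begin by defining the clusters. For each of the $O(\ell)$ powers of two $\nu\in[n^{-3},\sqrt\ell/s]$, put
$$\alpha=\beta\nu/\ell,\qquad k=\alpha^{-2},\qquad J=\{\gamma:|\hat f(\gamma)|\ge\alpha\}^\pm .$$
These depend on $\nu$, and they satisfy $k\ge s^2$ and $|J|\le2k$. The *popular differences* at this scale are
$$H_\nu=\{h:|(J+h)\cap E^\pm|>4\rho k\}.$$
If $H_\nu$ is nonempty, then $|J|>4\rho k\ge s$, and Lemma 4.2 forces $|H_\nu|<s$. So Lemma 4.3 applies to the symmetric set $H=\bigcup_\nu H_\nu$.

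Let $S_0$ consist of the elements of the spectrum that have $|\hat f(\gamma)|>1/s$, or that lie in a component of size at least $\ell$ of the $H$-graph on $E$. Then $|S_0|\le2s^2$. The *clusters* are the nonempty intersections of the rest of the spectrum with the components. A cluster is of *class* $\nu$ if $\nu<\|f_c\|_2\le2\nu$. Every cluster has a class in the stated range.

The clusters depend only on $|\hat f|$, so we may assume that $\zeta=1$. Fix $\mathcal A$. Every subset $c'$ of a cluster $c$ satisfies
$$\|\hat f_{c'}\|_1^2\le\ell\|f_c\|_2^2,\qquad\|f_{c'}\|_\infty\le\ell/s. \tag{7}$$

We now describe the greedy process. It maintains a sum $B$ and a variance $Q$, both initially zero. Its *test functions* are
$$U_{a,t}=(\delta/\sigma)^a\exp(itB+t^2Q/2),$$
where $a\in\{1,2m-1,2m-2,2m-p\}$ and $t\in\{\pm1/T,\dots,\pm m/T\}$.

First discard from each $c\in\mathcal A$ the characters with $|\hat f(\gamma)|<\beta\|f_c\|_2/\ell$. This removes mass at most $\beta^2$ in all. Every cluster of $\mathcal A$ is now *waiting*. An undiscarded character $\gamma$ is *correlated* if $|\hat U(\gamma)|>\tau|\hat f(\gamma)|$ for some current test function $U$.

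Treat the classes $\nu$ in decreasing order, as follows.

1. Look for a waiting cluster $c$ of class $\nu$ whose correlated characters have mass at most $\beta^2\|f_c\|_2^2$.
2. If there is one, discard those characters and *accept* the remaining set $c'$. Put $X_c'=\operatorname{Re}f_{c'}$. Add $X_c'$ to $B$, add $(X_c')^2$ to $Q$, and return to step 1.
3. If there is none, discard all waiting clusters of class $\nu$, set $X_c'=0$ for them, and pass to the next class.

By (7), we always have $0\le Q\le\ell$. Hence $|U_{a,t}|\le2$. The next lemma shows that step 3 discards very little.

**Lemma 5.2.** *The following is likely, simultaneously for all $f$ and $\mathcal A$. At every moment while class $\nu$ is being treated, the waiting clusters of that class contain $O(\ell k/T^2)$ correlated characters.*

*Proof.* It suffices to consider one test function $U=U_{a,t}$. Let $R$ be the set of undiscarded characters in waiting clusters of class $\nu$. These characters, and all characters accepted so far, have $|\hat f|\ge\alpha$. In particular, the spectrum $D$ of $B$ lies in $J$. We must count the $\gamma\in R$ with $|\hat U(\gamma)|>\tau\alpha$.

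*Shortening the weight.* By (7), the Fourier coefficients of $Q$ and of $\sigma^2-\delta^2$ have $\ell_1$ norm at most $\ell$. In each of these functions keep only the coefficients of modulus at least $\rho^2$, and then clip the values to $[0,\ell]$. At most $\ell\rho^{-2}$ coefficients are kept, and the squared $L_2$ error is at most $\ell\rho^2$.

Let $W$ be the result of substituting these approximations into $(\delta/\sigma)^ae^{t^2Q/2}$. This expression is $T$-Lipschitz in $\sigma^2$ and in $Q$ on the relevant range. So $U'=We^{itB}$ satisfies $|U'|\le2$ and $\|U-U'\|_2^2\le\rho$.

*Sampling the sum.* Apply Lemma 3.2 with $z_\gamma=it\hat B(\gamma)$ to obtain an estimator $V$ of $U'$. The measure $\omega=\mathbf 1_D/k$ has total mass at most $2$. We claim that for every $h$,
$$\omega(R-h)\le4\rho,\qquad\omega^{*j}(R-h)\le2^{j+1}\rho\quad(j\ge2). \tag{8}$$

Every element of $D$ is, up to sign, in a cluster that has already been accepted. Such a cluster is not adjacent to $R$ in the $H$-graph. So $\omega(R-h)=0$ for $h\in H$. For $h\notin H$, the first bound is the definition of $H_\nu$.

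For $j=2$, apply Lemma 4.2 to $J+h$ and $J$. If $|J|<s$, use the trivial bound $s^2/k^2\le\rho$ instead. Each further convolution loses a factor of at most $2$. This proves (8).

Summing (2) over $R$, we obtain
$$\mathbb E\sum_{\gamma\in R}|\hat V(\gamma)-\widehat{U'}(\gamma)|^2\lesssim\rho,\qquad\mathbb E\|V\|_2^2\lesssim1,\qquad\mathbb E\sum_\gamma\xi_\gamma=kt^2\|B\|_2^2\lesssim k/T^2 .$$
By Markov's inequality, some outcome satisfies all three bounds with the constants multiplied by $4$. Fix such an outcome.

*Counting.* Apart from $O(\rho/(\tau\alpha)^2)=O(\tau^2k)$ exceptions, the characters being counted lie in
$$D_V=\{\gamma\in\Gamma:|\hat V(\gamma)|\ge\tau\alpha/2\},\qquad|D_V|\lesssim k/\tau^2 .$$

Given $\nu$, the function $V$ is determined by $a$ and $t$, by the $O(\ell\rho^{-2})$ terms kept in the weight, and by a list of $O(k/T^2)$ pairs $(\gamma,\hat B(\gamma))$. All frequencies lie in $\Gamma^\pm$ or $\Gamma^\pm+\Gamma^\pm$. All coefficients have modulus at most $\ell$ and lie in $\frac14n^{-4}(\mathbb Z+i\mathbb Z)$. Each term therefore has $n^{O(1)}$ possible values.

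Since $k\ge\rho^{-8}$, the set $D_V$ belongs to a family of size $\exp(O(\ell k/T^2))$. This family does not depend on $E$, $f$ or $\mathcal A$. Lemma 3.1, applied once for each $\nu$, gives
$$|E\cap D_V|\lesssim\theta k/\tau^2+\ell k/T^2\lesssim\ell k/T^2. \qquad∎$$

*Proof of Theorem 5.1.* A character in a cluster of class $\nu$ has mass at most $4\nu^2=4\ell^2/(\beta^2k)$. When step 3 is reached, Lemma 5.2 bounds the correlated mass by $O(\ell^3T^{-2}\beta^{-2})$. This is at least a $\beta^2$ fraction of the mass discarded in that step, so the step discards mass $O(\ell^3\beta^4)$. Summing over the classes and including the other discards, we find that
$$\text{the total discarded mass is }O(\beta^2). \tag{9}$$

Next we follow the integrals of the test functions. Accepting a set multiplies $U_{a,t}$ by
$$\exp\big(itX_c'+t^2(X_c')^2/2\big)=1+itX_c'+O(|X_c'|^3).$$
No accepted character is correlated, and $U_{a,-t}=\overline{U_{a,t}}$. Hence $|\int U_{a,t}X_c'|\le\tau\|f_c\|_2^2$. By (7), the cubic errors add up to $O(\ell/s)$. So at the end of the process,
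$$\int U_{a,t}=\int(\delta/\sigma)^a+O(\tau). \tag{10}$$

Define $Y=2T\sin(B/2T)$. With $g$ a standard real Gaussian variable, put
$$P_j=\mathbb E_g\Big(2T\sin\frac{B+i\sqrt Q\,g}{2T}\Big)^{2j}=T^{2j}\sum_{|l|\le j}(-1)^l\binom{2j}{j+l}\exp\Big(\frac{ilB}T+\frac{l^2Q}{2T^2}\Big).$$
The coefficients on the right sum to zero. For $1\le j\le m$, equation (10) therefore gives
$$\Big|\int(\delta/\sigma)^aP_j\Big|\lesssim T^{2j}\tau\le T^{-m}. \tag{11}$$

For real $y$ we have $|2T\sin((B+iy)/2T)-Y|\le|y|e^{|y|/2T}$. For complex $z$, Young's inequality gives $\operatorname{Re}(Y+z)^{2m}\ge\frac12Y^{2m}-O(|z|^{2m})$. Since $Q\le T^2$, it follows that
$$P_m\ge\tfrac12Y^{2m}-O(Q^m).$$

Let $\eta^2=\sum_{\mathcal A}(X_c-X_c')^2$, so that $\sqrt Q\le\sigma+\eta$. By (7) and (9), $\int\eta^{2m}\lesssim\ell^{m-1}\beta^2\le\delta^{2m}$. Now (11) yields
$$\int(\delta/\sigma)^aY^{2m}\lesssim\int(\delta/\sigma)^a\sigma^{2m}+\delta^{2m}.$$
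Because $\sigma\ge\delta$, the integral on the right is at least $\delta^{2m}$. Taking $a=2m-q$ proves (4).

For (5), direct calculation gives
$$P_1=e^{Q/2T^2}Y^2-2T^2\big(e^{Q/2T^2}-1\big)\le2Y^2-Q .$$
By (11) with $a=1$, we get $\int Q/\sigma\le2\int Y^2/\sigma+O(\delta)$. Cauchy–Schwarz and (9) give $\|\sigma^2-\delta^2-Q\|_1\lesssim\beta\le\delta^2$. Thus $\int\sigma\le\int Q/\sigma+O(\delta)$, and (5) follows.

It remains to estimate $Z=(\sum_{\mathcal A}X_c-B)+(B-Y)$. By (9), the first term is the real part of a polynomial in the span of $E$ with $L_2$ norm $O(\beta)$. Its $L_p$ norm is therefore $O(\beta K_p(E))$.

The second term is at most $T^{-1/2}$ in modulus where $|B|\le\sqrt T$. Elsewhere it is at most $2|B|$, and that set has measure at most $1/T$. The function $B$ is the real part of a polynomial of norm at most one in the span of $E$. So for $q\in\{2,p\}$, Lemma 4.1 gives
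$$\|B-Y\|_q\lesssim\sqrt\theta K_q(\Gamma)+\ell\,T^{-1/(2q)}\le\sqrt\theta K_q(\Gamma)+\delta .$$
As $K_2(\Gamma)\le1$ and $\sqrt\theta\le\delta$, this proves (6). ∎

*Proof of Theorem 1.3.* Choose $C$ so that $\theta\le s^{-2}$ and $L\ge2s^2$. The likely events above hold together with probability at least $1-n^{-10}$. Assume that they hold and that $E$ is nonempty. It suffices to treat grid polynomials $f$ in the span of $E$ with $\|f\|_2\ge1/2$, since the rounding error $2/n$ is negligible in each of the estimates below.

*(a)* Put $\kappa=N_\varphi^{(L)}(E)\le1$, and take $\mathcal A$ to be all the clusters. Then $\int\varphi|f_{S_0}|^2\le\kappa$ and $\int\varphi\sigma^2\le\kappa+\delta^2$. Hölder's inequality and (4) give
$$\int\varphi Y^2\le\Big(\int Y^{2m}\sigma^{2-2m}\Big)^{1/m}\Big(\int\varphi\sigma^2\Big)^{1-1/m}\lesssim\kappa^{1-1/m}+\delta .$$
Use this and (6) for both values of $\zeta$. We obtain $\int\varphi|f|^2\lesssim\kappa^{1-\varepsilon}+\delta$, as required.

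*(b)* Apply Lemma 4.1 with $q=2$ to the set where $|f|$ exceeds a large multiple of $\ell^2$. At least half of $\int|f|^2$ lies off this set, and so
$$\|f\|_1\gtrsim\ell^{-2}. \tag{12}$$

For a collection $\mathcal A$ of clusters, put
$$F_{\mathcal A}=\sum_{c\in\mathcal A}f_c,\qquad M(\mathcal A)=\Big\|\Big(\sum_{c\in\mathcal A}|f_c|^2\Big)^{1/2}\Big\|_1 .$$
Apply Hölder's inequality to $|Y|/\sigma$ with the measure $\sigma\,dx$. By (4) with $q=1$,
$$\|Y\|_1\lesssim\int\sigma,\qquad\int\frac{Y^2}\sigma\lesssim\|Y\|_1^{1-u}\Big(\int\sigma\Big)^u,\qquad u=\frac1{2m-1}.$$
The second bound and (5) give $\int\sigma\lesssim\|Y\|_1+\delta$. Combining the two values of $\zeta$ and using (6), we get
$$\|F_{\mathcal A}\|_1\lesssim M(\mathcal A)+\delta,\qquad M(\mathcal A)\lesssim\|F_{\mathcal A}\|_1+\delta. \tag{13}$$

We must still rule out cancellation between the large and the small coefficients. For $j\ge0$, let $\mathcal A_j$ be the clusters with $\|f_c\|_2\le\nu_j$, where $\nu_j=s^{-2}\ell^{-10j}$. Put
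$$g_j=f-F_{\mathcal A_j},\qquad M_j=M(\mathcal A_j),\qquad d_j=M(\mathcal A_j\setminus\mathcal A_{j+1}).$$
The polynomial $g_j$ has at most $2\ell\nu_j^{-2}$ terms. Lemma 4.4 gives $\|g_j\|_1\le\|g_j+F_{\mathcal A_{j+1}}\|_1+O(\delta)$. By (12) and (13), this implies $\|g_j\|_1\lesssim\|f\|_1+d_j$. Applying (13) to $F_{\mathcal A_j}=f-g_j$, we obtain
$$\|g_j\|_1+M_j\lesssim\|f\|_1+d_j. \tag{14}$$

Minkowski's inequality gives $M_j^2\ge d_j^2+M_{j+1}^2$. If $d_j>\|f\|_1$, then (14) shows that $d_j\gtrsim M_j$, so $M_{j+1}$ is smaller than $M_j$ by a constant factor. We have $d_j\le M_j\le1$. By (12), there is therefore a $j=O(\log\ell)$ with $d_j\le\|f\|_1$.

For this $j$ and for $C$ large, $g_j$ has at most $L'$ terms. Write $\Lambda_0=\Lambda^{(L')}(E)$. Then $\|g_j\|_2\le\Lambda_0\|g_j\|_1$. Another use of Minkowski's inequality gives
$$\|F_{\mathcal A_j}\|_2\le\Lambda_0\Big(\sum_{c\in\mathcal A_j}\|f_c\|_1^2\Big)^{1/2}\le\Lambda_0M_j .$$
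By (14), $\|f\|_2\lesssim\Lambda_0\|f\|_1$.

*(c)* Put $K=K_p^{(L)}(E)\ge1$, and again take all the clusters. We have $\|f_{S_0}\|_p\le K$. By (4), Hölder's inequality, and the triangle inequality in $L_{p/2}$,
$$\|Y\|_p^2\lesssim\|\sigma\|_p^2\le\delta^2+\sum_c\|f_c\|_p^2\lesssim K^2 .$$
Use (6) for both values of $\zeta$ and take the supremum over $f$. This gives
$$K_p(E)\lesssim K+\sqrt\theta K_p(\Gamma)+\delta K_p(E).$$
For large $n$, the last term can be absorbed into the left side. ∎

## 6. Weaver Partitions in $L_p$

We prove Theorem 1.5 by treating large values with Lemma 4.1 and the remaining values with a theorem of Talagrand. For vectors $x_i$ in a real Banach space $X$, put
$$\mathcal Z(S)=\sup\Big\{\sum_{i\in S}y(x_i)^2:y\in X^*,\ \|y\|\le1\Big\}.$$
A space is *$2$-smooth with constant $b$* if its modulus of smoothness is at most $bt^2$.

**Lemma 6.1** (Talagrand [T1]). *Let $x_1,\dots,x_n$ lie in the unit ball of a space that is $2$-smooth with constant $b$. Suppose that $\mathcal Z(\{1,\dots,n\})\le z$, where $z\ge1$, and let $\varepsilon>0$. A random subset $E$ of density at most $n^{-\varepsilon}/z$ satisfies $\mathcal Z(E)\le M(b,\varepsilon)$ with probability at least $1/2$.*

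*Proof of Theorem 1.5.* We may assume that $n$ is large and $r<n$. Color the indices independently and uniformly with $r$ colors. It suffices to show that the bound is likely for one color class $E$. Its density is $\theta=1/r\le n^{-\varepsilon}$.

Put $\lambda=\ell^p$. Regard complex $L_2$ as a real space $X$ with the norm
$$\|f\|_X^2=\inf\{\|h\|_p^2+\lambda^{p-2}\|g\|_2^2:f=h+g\}.$$
This is a quotient of $L_p\oplus_2L_2$, so it is $2$-smooth with a constant depending only on $p$. The vectors $\psi_i$ lie in its unit ball. By orthogonality, we may take $z=\lambda^{p-2}\le n^{\varepsilon/4}$.

The union of $u=\lfloor n^{\varepsilon/4}\rfloor$ independent copies of $E$ has density at most $n^{-\varepsilon/2}/z$. By Lemma 6.1, there is an $M=O(1)$ with $\mathbb P(\mathcal Z(E)\le M)^u\ge1/2$. Thus $\mathbb P(\mathcal Z(E)>M)\le1/u$.

Every summand in the definition of $\mathcal Z$ is at most $1$. So if $\mathcal Z(E)>j(M+1)$, then $E$ contains $j$ disjoint sets with $\mathcal Z>M$. The van den Berg–Kesten inequality [BK] bounds the probability that increasing events occur on disjoint sets by the product of their probabilities, which here is at most $u^{-j}$. Taking $j$ to be a large constant, we see that $\mathcal Z(E)\lesssim1$ is likely.

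On this event, let $f=\sum_{i\in E}a_i\psi_i$ with $\|a\|_2=1$. Treating the real and imaginary parts of $a$ separately, we can write $f=h+g$ with $\|h\|_p^2+\lambda^{p-2}\|g\|_2^2\lesssim1$. Wherever $|f|\le\lambda$,
$$|f|^p\le2^p|h|^p+4\lambda^{p-2}|g|^2,$$
so this part of $f$ has bounded $L_p$ norm. The set $A=\{|f|>\lambda\}$ has measure at most $\lambda^{-2}$. By Lemma 4.1, it is likely that
$$\|f\mathbf 1_A\|_p\lesssim\sqrt\theta K_p+\ell\lambda^{-1/p}=K_p/\sqrt r+1$$
for all such $f$. ∎

The Walsh example of the introduction shows that $C(p,\varepsilon)$ must tend to infinity as $\varepsilon\to0$.

## 7. Conclusion

The main remaining problem is to reduce the number of parts to a constant. We expect that Theorem 1.3(c) holds at every density, and that (b) holds for all $\theta\le1/2$. Part (a) would then need an additional term of order $\theta$.

Our proof uses sparsity in Lemmas 4.2 and 4.3, and again when it intersects $E$ with the set $D_V$. That set is larger than $k$ by a power of $\log n$. It is natural to repeat the argument inside it, with $\log\log n$ in place of $\log n$. We have not been able to combine the successive stages without losing in the constant.

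Two further questions are left open. The first is the correct size of the local obstructions. We have not optimized the exponents, and we do not know whether $L'$ can be replaced by $L$. The second is whether Theorem 1.3 holds for all bounded orthonormal systems. The group structure enters through the variance formula (2) and the popular differences, and a proof for general systems would need a substitute for both.
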